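# Optimal Precision of Generalized Modular Values with Multimode Non-Classical Pointer States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a non-classical pointer can improve a generalized modular-value measurement. The pointer has $d$ modes and couples through the projector onto total photon number $m$. We optimize over all pointer states whose Wigner function has $L^1$ norm at most $\Lambda$, and obtain the best Fisher information up to absolute constants, simultaneously in $m$, $d$, $\Lambda$ and the modular value. At a fixed modular value, classical light reaches a fraction of order $m^{-1/2}$ of the ultimate information, however many modes it occupies. A single-mode pointer needs $\Lambda$ of order $\sqrt m$ to reach a constant fraction. Extra modes can replace this negativity, and of order $m^{2/3}$ modes are necessary and sufficient to do so. Far above this threshold, a Wigner-positive state can contain exactly $m$ photons with probability close to one when $m$ is even, and close to one half when $m$ is odd.

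## I. INTRODUCTION

A system that is pre- and post-selected imprints a weak value on a weakly coupled pointer [1]. The precision of this readout depends on the pointer state, and squeezing can improve it [2].

Kedem and Vaidman showed that a qubit pointer records a modular value at any coupling strength [3]. Ho and Imoto extended the scheme to a multilevel pointer coupled through a projector onto one level [4]. Turek and Yusufu [5] compared coherent, squeezed and cat pointers in this scheme and reported an advantage for the non-classical ones. Ho and Kondo evaluated the Fisher information of spin coherent pointers [6]. These works treat particular families of states. They leave open how large the advantage can be and what resource it requires.

The question is related to the witnessing of Wigner negativity. Chabaud, Emeriau and Grosshans [7] studied the largest $m$-photon probability of a Wigner-positive single-mode state. They solved $m=1,2$, computed semidefinite bounds for $m\le10$, and gave explicit states with probability of order $m^{-1/2}$ (see also [8]). Their multimode witnesses use mode-resolved Fock projectors. The scale $m^{1/3}$ that appears below is familiar as the smallest number uncertainty of a displaced squeezed state [9], and as the Airy width of oscillator Wigner functions at fixed $d$ [10,11]. We know of no published result that determines how the largest probability of a total photon number depends on the number of modes.

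In this paper we find that dependence, jointly with the dependence on Wigner negativity, and prove matching upper and lower bounds. The result replaces the comparison of examples in [5] by an optimization over all pointers. It also shows that multimode Wigner-positive pointers can outperform all three families of [5] by a factor of order $m^{1/3}$ in Fisher information.

Section II reduces the precision to a single probability. Section III states and proves the bounds on that probability, and Section IV concludes. We set $\hbar=1$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

## II. SETUP AND MODULAR VALUE

Let $\hat N$ be the total photon number of $d$ modes, and let $\Pi_k$ project onto $\hat N=k$. A system observable $\hat A$ couples to the pointer through $e^{-ig\hat A\otimes\Pi_m}$, with $m\ge1$. For $d=1$ this is the scheme of [4,5]. Pre- and post-selection give

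$$
\langle\psi_f|e^{-ig\hat A\otimes\Pi_m}|\psi_i\rangle=\langle\psi_f|\psi_i\rangle\,[1+(M-1)\Pi_m],\qquad
M=\frac{\langle\psi_f|e^{-ig\hat A}|\psi_i\rangle}{\langle\psi_f|\psi_i\rangle},
\tag{1}
$$

where $M$ is the modular value. For a pointer state $\rho$, write

$$
p_k=\operatorname{tr}\rho\Pi_k,\quad p=p_m,\quad \mu=|M|>0,\quad P_0=|\langle\psi_f|\psi_i\rangle|^2 .
$$

Post-selection succeeds with probability $P_s=P_0Z$, where $Z=1-p+p\mu^2$.

We measure precision by the information per trial, $I=P_s\mathcal F$, as in [2,6]. Here $\mathcal F$ is the quantum Fisher information [12] of the post-selected pointer about $\mu$. Every pointer observable $X$ obeys $P_s(\partial_\mu\langle X\rangle)^2/\operatorname{Var}X\le I$. Thus $I$ also bounds the small-signal version of the quadrature signal-to-noise ratio used in [5].

To compute $I$, purify $\rho$. The post-selected purification is

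$$
Z^{-1/2}\big(\sqrt{1-p}\,|u_0\rangle+M\sqrt p\,|u_1\rangle\big),
$$

with orthonormal vectors that do not depend on $M$. Its Fisher information is $4p(1-p)/Z^2$, and discarding the purifying system cannot increase this. The measurement $\{\Pi_m,1-\Pi_m\}$ has outcome probability $p\mu^2/Z$ and attains the same value. Hence, for every pure or mixed pointer,

$$
I=\frac{4P_0}{1/p+\mu^2/(1-p)} .
\tag{2}
$$

This increases with $p$ up to $p_*=1/(1+\mu)$, where it takes its maximum $I_{\max}=4P_0/(1+\mu)^2$.

Consider a class of pointers that is closed under mixing with the vacuum. Let $\Omega$ be the supremum of $p$ over the class, and let $R$ be the supremum of $I/I_{\max}$. If $\Omega\ge p_*$, then $R=1$. Otherwise $R$ is obtained by putting $p=\Omega$ in (2), and $\mu^2/(1-\Omega)\le(1+\mu)^2$. In both cases

$$
\tfrac12\min\{1,(1+\mu)^2\Omega\}\le R\le\min\{1,(1+\mu)^2\Omega\}.
\tag{3}
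$$

The same number $\Omega$ governs estimation of the coupling. Take $\hat A=\sigma_x$ and $\langle\psi_i|\hat A|\psi_i\rangle=0$, as in [5]. The joint state then carries Fisher information exactly $4p$ about $g$. Indeed, $4\operatorname{Var}(\hat A\otimes\Pi_m)=4p$ is an upper bound, and it is attained by measuring $\Pi_m$ and then the qubit.

A classical pointer is a mixture of coherent states. Its total photon number is a mixture of Poisson variables, so for every $d$

$$
\Omega_{\rm cl}=e^{-m}m^m/m!\asymp m^{-1/2}.
\tag{4}
$$

Non-classical pointers therefore improve $I$ exactly when $(1+\mu)\Omega_{\rm cl}<1$.

## III. MODULAR VALUES WITH NON-CLASSICAL POINTER STATES

We grade pointers by the $L^1$ norm of their Wigner function [13]. For $\Lambda\ge1$, define

$$
\Omega(m,d,\Lambda)=\sup\Big\{\operatorname{tr}\rho\Pi_m:\ \int|W_\rho|\le\Lambda\Big\}.
$$

The case $\Lambda=1$ consists of the Wigner-positive states. The function $\Omega$ is nondecreasing in $\Lambda$. It is also nondecreasing in $d$, since vacuum modes can be appended. Put

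$$
\varepsilon=(\Lambda^2/m)^{1/3},\qquad x=d\varepsilon^2,\qquad \ell=\ln(e+1/x).
$$

**Theorem 1.** For all integers $m,d\ge1$ and all $\Lambda\ge1$,

$$
\Omega(m,d,\Lambda)\asymp\min\Big\{1,\ \varepsilon\sqrt{1+d/\ell}\Big\}.
\tag{5}
$$

By (3), it follows that for every $\mu>0$

$$
R\asymp\min\Big\{1,\ (1+\mu)^2\,\varepsilon\sqrt{1+d/\ell}\Big\}.
\tag{6}
$$

**Theorem 2.** Let $\kappa_m=1$ for even $m$ and $\kappa_m=1/2$ for odd $m$. Then $\Omega(m,d,1)\le\kappa_m$ for every $d$. If $m^{2/3}\le d\le m/10$, then

$$
\Omega(m,d,1)\ge\kappa_m-Cm\,d^{-3/2}.
\tag{7}
$$

Consequently, as $m\to\infty$, $\Omega(m,d,1)\to0$ if $d/m^{2/3}\to0$, and $\Omega(m,d,1)-\kappa_m\to0$ if $d/m^{2/3}\to\infty$.

Both proofs use the radial distribution of the Wigner function. Let $q_j,\tilde q_j$ be the quadratures of mode $j$, with vacuum variance $1/2$, and put $y=\sum_j(q_j^2+\tilde q_j^2)$. Let $w_\rho(y)$ be the signed density of $y$ under $W_\rho$, extended by zero to $y<0$. Then $\|w_\rho\|_1\le\int|W_\rho|$.

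Averaging over all passive linear-optical unitaries leaves $w_\rho$ and the $p_k$ unchanged. It replaces $\rho$ by the invariant state $\sum_kp_kS_k$, where $S_k=\Pi_k/\operatorname{tr}\Pi_k$ [14]. An invariant state has a spherically symmetric Wigner function. For such a state $\|w\|_1=\int|W|$, and Wigner positivity is equivalent to $w\ge0$.

In terms of Laguerre polynomials,

$$
w_{S_k}=(-1)^kr_k\gamma_d,\qquad r_k(y)=\frac{L_k^{(d-1)}(2y)}{L_k^{(d-1)}(0)},\qquad \gamma_d(y)=\frac{y^{d-1}e^{-y}}{(d-1)!}.
\tag{8}
$$

In particular, $\gamma_d$ is the radial density of the vacuum.

For $|z|<1$, the Weyl symbol of $z^{\hat N}$ is $[2/(1+z)]^d\exp[-y(1-z)/(1+z)]$ [15]. Letting $z\to e^{i\theta}$ gives, by dominated convergence,

$$
\int w_\rho(y)e^{ity}\,dy=\cos^d\!\frac\theta2\;\operatorname{tr}\big[\rho\,e^{i\theta(\hat N+d/2)}\big],\qquad t=\tan\frac\theta2,\quad|\theta|<\pi .
\tag{9}
$$

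We write $\nu=m+d/2$ throughout.

### A. Arbitrary pointer states

We first prove the upper bound in (5), following Esseen's Fourier method for concentration functions [16]. If $x\ge1$, the right side of (5) is at least a constant and there is nothing to prove. Assume $x<1$, and set

$$
\theta_1=\min\{\pi/2,\sqrt{\ell/d}\}.
$$

Then $d\theta_1^2\le\ell$ and $\theta_1/\varepsilon\ge x^{-1/2}>1$.

The Fejér integral $(2/\theta_1)\int_0^{\theta_1}(1-\theta/\theta_1)\cos(j\theta)\,d\theta$ is nonnegative for every $j$ and equals one at $j=0$. Since all $p_k\ge0$,

$$
p\le\frac2{\theta_1}\operatorname{Re}\int_0^{\theta_1}\Big(1-\frac\theta{\theta_1}\Big)\operatorname{tr}\big[\rho\,e^{i\theta(\hat N-m)}\big]\,d\theta .
$$

On $[0,\varepsilon]$ we bound the trace by one, and on $[\varepsilon,\theta_1]$ we use (9). This gives

$$
p\le\frac2{\theta_1}\Big(\varepsilon+\Lambda\sup_{y\ge0}|J_y|\Big),\qquad
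J_y=\int_\varepsilon^{\theta_1}a(\theta)\,e^{i\Phi_y}\sec\frac\theta2\,d\theta,
\tag{10}
$$

where $a(\theta)=(1-\theta/\theta_1)\sec^{d-1}(\theta/2)$ and $\Phi_y=y\tan(\theta/2)-\nu\theta$.

Substitute $\tan(\theta/2)=\sinh v$. Then $\sec(\theta/2)\,d\theta=2\,dv$, and for every $y\ge0$

$$
\frac{d^2\Phi_y}{dv^2}=y\sinh v+\nu\sin\theta\ge m\sin\theta .
$$

Van der Corput's lemma [17] states that $|\int e^{i\Phi}dv|\le8/\sqrt\beta$ on any interval where $\Phi''\ge\beta>0$. Therefore

$$
T(\theta)=\int_\theta^{\theta_1}e^{i\Phi_y(\theta')}\sec\frac{\theta'}2\,d\theta'
\quad\text{satisfies}\quad |T(\theta)|\le C(m\theta)^{-1/2}.
$$

On $[0,\pi/2]$ we have $\sec(\theta/2)\le e^{\theta^2/7}$ and $\tan(\theta/2)\le\theta$. Hence $a(\varepsilon)\le e^{1/7}$ and $|a'|\le(1+\ell)e^{\ell/7}/\theta_1$. Integration by parts gives $J_y=a(\varepsilon)T(\varepsilon)+\int_\varepsilon^{\theta_1}a'T\,d\theta$, so

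$$
|J_y|\le C(m\varepsilon)^{-1/2}\big[1+(1+\ell)e^{\ell/7}x^{1/4}\big].
$$

The bracket is bounded, because $x\le(e+1)e^{-\ell}$. Moreover $\Lambda(m\varepsilon)^{-1/2}=\varepsilon$. Equation (10) now yields

$$
p\le C\varepsilon/\theta_1\le C\varepsilon\sqrt{1+d/\ell},
$$

which is the required bound.

### B. Comb pointer states

The factor $\cos^d(\theta/2)$ in (9) suppresses fine structure in the photon statistics. We exploit this by placing the photon number on a lattice. In this subsection assume

$$
\varepsilon\le1/20,\qquad x\le1,\qquad d\ge112\,\ell .
\tag{11}
$$

Define $s=\lfloor\sqrt{d/(28\ell)}\rfloor\ge2$ and $K=\lfloor(s\varepsilon)^{-2}\rfloor\ge1$. The comb state is

$$
\rho_{\rm c}=4^{-K}\sum_{j=-K}^K\binom{2K}{K+j}S_{m+sj}.
\tag{12}
$$

Since $sK\le1/(2\varepsilon^2)\le m/2$, its photon numbers lie in $[m/2,3m/2]$. Also $m\ge\varepsilon^{-3}\ge20d$. Its central weight is

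$$
p\ge\frac1{2\sqrt K}\ge\frac{s\varepsilon}2\ge c\,\varepsilon\sqrt{d/\ell}.
\tag{13}
$$

To control its Wigner function, define $\|u\|_\lambda=\|u\|_{L^1}+\lambda\|u'\|_{L^1}$. Let $F(t)$ be the Fourier transform of any translate of $u$. For every $b\ge\lambda$ we have the Carlson–Beurling type inequality

$$
\|u\|_\lambda^2\le C\int(1+\lambda^2t^2)\big(b|F|^2+b^{-1}|F'|^2\big)\,dt .
\tag{14}
$$

To prove it, apply Cauchy–Schwarz with weight $b^2+y^2$ and then Plancherel's theorem, both to the translate and to its derivative. The one extra term, $\lambda^2|F|^2/b$, is at most $b|F|^2$.

We claim that

$$
\|w_{\rho_{\rm c}}\|_{1/\varepsilon}\le C\Lambda .
\tag{15}
$$

By (9), the density translated by $2\nu$ has transform

$$
F=f\,e^{i\nu(\theta-2t)},\qquad f=\cos^d\frac\theta2\,\cos^{2K}\frac{s\theta}2\in[0,1].
$$

For $|\theta|\le\pi/s$, use $\cos\phi\le e^{-\phi^2/2}$ on $[-\pi/2,\pi/2]$, together with $d\ge s^2$, $(K+1)s^2\ge\varepsilon^{-2}$ and $|t|\le|\theta|$. These give $f\le e^{-t^2/(8\varepsilon^2)}$.

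For $|\theta|>\pi/s$ we have $|t|\ge1/s$. Then

$$
f\le(1+t^2)^{-d/2}\le e^{-d/(8s^2)}(1+t^2)^{-d/4}\le x^{7/2}(1+dt^2/16)^{-4}.
$$

The last step uses $d/s^2\ge28\ell$, $e^{-\ell}\le x$ and Bernoulli's inequality. Since $d^{-1/2}=\varepsilon x^{-1/2}$ and $x\le1$, the two ranges together give

$$
\int|t|^jf\,dt\le C\varepsilon^{j+1},\qquad0\le j\le6 .
\tag{16}
$$

Next write $f=h^2$, with $h=\cos^{d/2}(\theta/2)\cos^K(s\theta/2)$. For $n\ge1$ we have $n|\sin\phi||\cos\phi|^{n-1}\le\sqrt n$. Hence

$$
|dh/d\theta|\le(\sqrt d+s\sqrt K)/2\le1/\varepsilon .
$$

Also $d\theta/dt\le2$, $|d(\theta-2t)/dt|\le2t^2$ and $\nu\le2m$. It follows that

$$
|F|^2\le f,\qquad|F'|^2\le C(\varepsilon^{-2}+m^2t^4)f .
$$

Take $\lambda=1/\varepsilon$ and $b=m\varepsilon^2=\Lambda^2/\varepsilon$ in (14). By (16), the right side is at most

$$
C\varepsilon\big[b+(\varepsilon^{-2}+m^2\varepsilon^4)/b\big]=C(2\Lambda^2+\Lambda^{-2}).
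$$

This proves (15).

### C. Wigner-positive pointer states

A bounded $L^1$ norm does not imply positivity. We remove the negative values exactly by adding Gaussian states. Thermal admixtures have been used for this purpose before, for example in [11]. Here displaced squeezed states are used to keep the added weight small. We treat three ranges of $y$, assuming $d\ge2$ and writing $\alpha=d-1$.

We use the standard bounds on Laguerre zeros [18, Sec. 6.31]: for $\alpha\ge1$, all zeros of $L_k^{(\alpha)}$ lie between $\alpha^2/(4k+2d)$ and $4k+2d$.

**(i) Outer range.** If $k\le2m$ and $y\ge d+4m$, then $w_{S_k}(y)\ge0$.

Indeed, $2y$ lies beyond the largest zero, and $(-1)^kL_k^{(\alpha)}$ has a positive leading coefficient.

**(ii) Inner range.** If $k\ge10d$ and $0\le y\le d$, then

$$
-Ce^{-d/5}\le r_k(y)\le1+Ce^{-d/5}.
\tag{17}
$$

To see this, put $y_*=\alpha^2/(8k+4d)$. The polynomial $r_k$ is a product of factors $1-y/y_i$ with all $y_i\ge y_*$. Thus $0\le r_k\le1$ on $[0,y_*]$.

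For larger $y$, use the matrix element of the displacement operator [15], with $|\beta|^2=2y$:

$$
\frac{k!}{(k+\alpha)!}(2y)^\alpha e^{-2y}L_k^{(\alpha)}(2y)^2=|\langle k+\alpha|D(\beta)|k\rangle|^2\le1 .
$$

Since $L_k^{(\alpha)}(0)=\binom{k+\alpha}{k}$, this gives

$$
|r_k(y)|\le\alpha!\,(2ky)^{-\alpha/2}e^y .
$$

The right side is log-convex in $y$, so it suffices to bound it at $y_*$ and at $d$. We use $\alpha!\le e\sqrt\alpha\,(\alpha/e)^\alpha$.

- At $y_*$ we have $2ky_*\ge\alpha^2/4.2$ and $y_*\le\alpha/80$. The bound is then at most $e\sqrt\alpha\,(0.77)^\alpha$.
- At $d$ we have $2kd\ge20\alpha^2$. The bound is then at most $e^2\sqrt\alpha\,20^{-\alpha/2}$.

Both are at most $Ce^{-d/5}$, which proves (17).

**(iii) Middle range.** Let $\lambda\ge\max\{\sqrt d,m^{1/3}\}$ and $\|u\|_\lambda<\infty$. There is an invariant positive operator $\tau$ such that

$$
W_\tau\ge0,\qquad\operatorname{tr}\tau\le C\|u\|_\lambda,\qquad w_\tau\ge|u|\ \text{ on }[d,d+4m].
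\tag{18}
$$

To construct it, cover the interval by the cells $E_j=[d+j\lambda,d+(j+1)\lambda]$, with $0\le j\le4m/\lambda$. Let $G_j$ be the pure Gaussian state whose first mode has Wigner distribution

$$
q_1=\sqrt{j\lambda}+\xi/\sqrt{2\lambda},\qquad\tilde q_1=\sqrt{\lambda/2}\;\eta,
$$

with $\xi,\eta$ independent standard normal variables. The other modes are in the vacuum. Then $y=q_1^2+\Gamma+\tilde q_1^2$, where $\Gamma$ is an independent gamma variable of shape $d-1$.

Consider the event

$$
-1\le\xi\le0,\qquad d-1-3\sqrt d\le\Gamma\le d-1 .
$$

The median of a gamma variable lies below its mean. With Chebyshev's inequality, this shows that the event has probability at least $0.34\,(1/2-1/9)>1/10$.

Since $j\le4\lambda^2$, on this event $j\lambda-3\lambda\le q_1^2\le j\lambda+1/2$. For every $y\in E_j$ it follows that

$$
0<y-q_1^2-\Gamma\le8\lambda .
$$

The density of $\tilde q_1^2$ at $r$ is $(\pi\lambda r)^{-1/2}e^{-r/\lambda}$, which is at least $c/\lambda$ on $(0,8\lambda]$. Therefore $w_{G_j}\ge c/\lambda$ on $E_j$.

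Let $\tau$ be the passive average of $C\sum_j\lambda\,(\sup_{E_j}|u|)\,G_j$. For large enough $C$, its radial density dominates $|u|$ on every cell. The trace bound in (18) follows by summing

$$
\lambda\sup_{E_j}|u|\le\int_{E_j}\big(|u|+\lambda|u'|\big)\,dy .
$$

### D. Pointers with any number of modes

We now prove the lower bound in (5) in four steps.

*Step 1: under (11), $\Omega\ge c\,\varepsilon\sqrt{d/\ell}$.*

Suppose first that $\Lambda\ge2$. Let $C_1\ge1$ be the constant in (15), and mix $\rho_{\rm c}$, with weight $1/(2C_1)$, with the vacuum. The Wigner norm of the mixture is at most $\Lambda/2+1\le\Lambda$, and (13) loses only a constant factor.

Suppose next that $\Lambda<2$. Then $\lambda=2/\varepsilon$ satisfies the hypothesis of (iii), and (15) gives $\|w_{\rho_{\rm c}}\|_\lambda\le C$. Apply (iii) to $u=w_{\rho_{\rm c}}$. All photon numbers of $\rho_{\rm c}$ lie in $[10d,2m]$, so (i) and (ii) apply as well. The operator

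$$
\rho_{\rm c}+\tau+C|0\rangle\langle0|
$$

therefore has nonnegative radial density everywhere, and its trace is bounded by a constant. Normalizing it gives a Wigner-positive state and again costs only a constant factor in (13).

*Step 2: if $\varepsilon\le1/20$ and $x\ge1/2$, then $\Omega\ge c$.*

Use only $d'=\min\{d,\lfloor\varepsilon^{-2}\rfloor\}$ modes. Then $1/2\le d'\varepsilon^2\le1$ and $d'\ge200$, and the corresponding $\ell$ is below $1.6$. So (11) holds and Step 1 applies.

*Step 3: if $\varepsilon\le1/30$, then $\Omega(m,1,\Lambda)\ge c\varepsilon$.*

Note that $e^{i\theta/2}\cos(\theta/2)=(1+e^{i\theta})/2$. Take an invariant $D$-mode state with photon distribution $(p_k)$. By (9), it has the same radial density as the diagonal single-mode state whose distribution is $(p_k)$ convolved with $\mathrm{Binomial}(D-1,1/2)$. The two states thus have the same Wigner norm.

Choose $D=\lfloor\varepsilon^{-2}\rfloor$ and $m'=m-\lfloor(D-1)/2\rfloor$. Then $m/2\le m'\le m$, so Step 2 applies to $(m',D,\Lambda)$ and gives an invariant state with $p_{m'}\ge c$. The central binomial probability is at least $c/\sqrt D\ge c\varepsilon$. The single-mode state therefore has $p_m\ge c\varepsilon$.

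*Step 4: if $\varepsilon>1/30$, then $\Omega\ge c$.*

For $m\le30^3$, a coherent state suffices, by (4). For larger $m$, lower $\Lambda$ to $(m/30^3)^{1/2}\ge1$ and use Step 3.

These steps cover all parameters. Step 4 handles $\varepsilon>1/30$. For $\varepsilon\le1/30$, Step 2 handles $x\ge1/2$. When $x<1/2$, use Step 1 if $d\ge112\ell$, and otherwise Step 3 with monotonicity in $d$. This proves Theorem 1. ∎

### E. Many-mode pointer states

We now prove Theorem 2. The Wigner function at the origin equals $\pi^{-d}\operatorname{tr}[\rho(-1)^{\hat N}]$. Its nonnegativity limits the total probability of odd photon numbers to $1/2$, so $\Omega(m,d,1)\le\kappa_m$.

Let $m^{2/3}\le d\le m/10$, which forces $d\ge100$. We compare $w_{S_m}$ with the probability density $w_*$ of $2\nu+\Gamma_1-\Gamma_2$, where $\Gamma_1,\Gamma_2$ are independent gamma variables of shape $d/2$. By (9), the difference $u=w_{S_m}-w_*$, translated by $2\nu$, has transform

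$$
F(t)=(1+t^2)^{-d/2}\big(e^{i\nu(\theta-2t)}-1\big).
$$

Using $|\theta-2t|\le2|t|^3/3$, we find

$$
|F|\le\nu|t|^3(1+t^2)^{-d/2},\qquad|F'|\le\nu(dt^4+2t^2)(1+t^2)^{-d/2}.
$$

Since $(1+t^2)^{-d}\le(1+dt^2/6)^{-6}$, we also have

$$
\int|t|^j(1+t^2)^{-d}\,dt\le Cd^{-(j+1)/2},\qquad0\le j\le10 .
$$

Equation (14) with $b=\lambda=\sqrt d$ now gives $\|u\|_{\sqrt d}\le Cm\,d^{-3/2}$.

Let $\tau$ be the operator that (iii) provides for this $u$, and consider

$$
S_m+\tau+\big(\kappa_m^{-1}-1+Ce^{-d/5}\big)|0\rangle\langle0| .
\tag{19}
$$

Its radial density is nonnegative in all three ranges:

- On $[0,d]$, this follows from (8) and (17), for either parity of $m$.
- On $[d,d+4m]$, it follows from $w_{S_m}\ge-|u|$ and (18).
- Beyond $d+4m$, it follows from (i).

Because $e^{-d/5}\le Cm\,d^{-3/2}$, the trace of (19) is at most $\kappa_m^{-1}+Cm\,d^{-3/2}$. Normalizing proves (7).

The limit for $d/m^{2/3}\to\infty$ follows by applying (7) with $\min\{d,\lfloor m/10\rfloor\}$ modes. The limit for $d/m^{2/3}\to0$ follows from Theorem 1. ∎

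## IV. CONCLUSION

We have found the optimal precision of the generalized modular-value scheme, up to absolute constants, for every photon number, number of modes and amount of Wigner negativity. At a fixed modular value and large $m$, the results are as follows.

| Pointer class | Order of $R=\sup I/I_{\max}$ |
|---|---|
| Classical, any $d$ | $m^{-1/2}$ |
| Wigner-positive, $d\lesssim\ln m$ | $m^{-1/3}$ |
| Wigner-positive, $\ln m\lesssim d\lesssim m^{2/3}$ | $m^{-1/3}\sqrt{d/\ln(e+m^{2/3}/d)}$ |
| Wigner-positive, $d\gtrsim m^{2/3}$ | $1$ |
| One mode, Wigner norm $\Lambda\le\sqrt m$ | $\Lambda^{2/3}m^{-1/3}$ |

The coherent and squeezed pointers of [5] have $\Lambda=1$. Its cat pointers have $\Lambda<3$ once the coherent amplitude is at least one. All of these therefore have $R=O(m^{-1/3})$.

By (6), a constant fraction of $I_{\max}$ is attainable precisely when $d\,\Lambda^{4/3}\gtrsim m^{2/3}$. This is the rate at which modes can be traded for negativity.

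Theorem 2 gives more when $\mu>1$, or when $m$ is even. In those cases $p_*<\kappa_m$. For large $m$, a Wigner-positive pointer then attains $I_{\max}$ exactly, once $d$ exceeds a $\mu$-dependent multiple of $m^{2/3}$.

The same threshold limits photon-counting tests. For even $m$ and $d\gg m^{2/3}\gg1$, a total count that almost always equals $m$ is compatible with a nonnegative Wigner function.

We have not optimized the constants, and we have assumed a lossless pointer. The states that attain our bounds are mixed. They are suited to estimating $|M|$ or $g$, and we make no attainability claim for the phase of $M$.
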